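\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{condA}{Condition~A}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\ZN{\mathbb{Z}}
\def\RN{\mathbb{R}}
\def\CN{\mathbb{C}}
\def\I{\mathrm{i}}
\def\E{\mathrm{e}}
\def\Y{\mathcal{Y}}
\def\K{\mathcal{K}}
\def\B{\mathcal{B}}
\def\bm{\mathbf{m}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{The Critical Sampling Rate for Phaseless Signal Recovery\\ in Infinite Dimensional Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A time-limited signal is modulated by finitely many masks, and the magnitudes of the resulting spectra are sampled uniformly. This paper asks which sampling rate is needed to recover every signal whose spectrum lies in $L^p$. The answer changes abruptly at $p=2$. For $p<2$, one continuous mask suffices at an arbitrarily small fraction of the Nyquist rate, and recovery can be made almost Lipschitz stable on any given compact class. For $p\geq 2$, an open and dense set of masks fails at every rate below four times the Nyquist rate. For $p=\infty$ there are no exceptional masks, and the factor four is exactly critical. Finally, with suitable masks, an exponentially small displacement of the sampling points removes every restriction on the rate.
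\end{abstract}

\section{Introduction}

Optical and X-ray detectors record the intensity of a wave and lose its phase. A common remedy is to pass the signal through several known masks and to record one diffraction pattern for each of them. The cost of such a scheme is the total number of intensity samples per unit of frequency. It is natural to look for the smallest value of this rate, that is, for the phaseless counterpart of the Nyquist rate.

In finite dimensions the answer is known to leading order. Generic families of $4D-4$ intensity measurements determine every vector in $\CN^D$ up to a unimodular constant \cite{BCE,CEHV}, and a topological obstruction shows that $4D-O(\log D)$ measurements are necessary \cite{HMW}. For masked Fourier measurements, $O(\log D)$ random masks allow recovery by convex programming \cite{HL}.

For continuous signals, Thakur \cite{Thakur} showed that twice the Nyquist rate suffices in the real case. Pohl, Yang and Boche \cite{PYB} treated complex time-limited signals with spectrum in $L^p$. Their modulations recover all signals outside a set of first category at a rate close to four times the Nyquist rate, and all signals of a given ball if a known test signal is added. The same rate recovers every signal without a test signal, because a function in a Bernstein space is determined by its modulus on two parallel lines (cf.\ \cite{MW,Wellershoff}). Three times the Nyquist rate suffices for generic signals if a conjugation ambiguity is accepted \cite{LLW}. Concerning noise, no frame of an infinite dimensional Hilbert space admits Lipschitz stable phase retrieval \cite{CCD}. To our knowledge, it has not been decided whether the factor four is necessary for complex signals in any of the spaces of \cite{PYB}.

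The present work shows that this depends on $p$. If $p<2$, no minimal rate exists. A single mask, sampled as sparsely as one likes, recovers every signal, and in particular every signal with positive Sobolev regularity (Theorem~\ref{thm:single}). On a prescribed compact class, the error caused by noise of size $\delta$ can be kept below a multiple of $\delta\,\omega(\delta)$, where $\omega$ diverges as slowly as one likes. This is the best possible on Sobolev balls. At $p=2$ the factor four appears. Below it, an open and dense set of masks fails, and no small change of the measurement operator repairs the failure. Above it, such a change always exists (Theorems~\ref{thm:below} and~\ref{thm:above}). For $p=\infty$, all continuous masks fail below four (Theorem~\ref{thm:infty}). For $2\leq p<\infty$ we do not exclude that exceptional masks succeed at a rate between two and four.

Section~\ref{sec:not} fixes the notation and recalls two known results, and Section~\ref{sec:meas} describes the sampling system. Recovery with one mask is established in Section~\ref{sec:single}. Section~\ref{sec:energy} treats signals of finite energy. Section~\ref{sec:infty} treats bounded spectra and shows that its lower bound depends on exactly uniform sampling. Open questions are collected in Section~\ref{sec:disc}.

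\section{Notations and Preliminaries}
\label{sec:not}

\paragraph{General notations}
We write $e(t)=\E^{2\pi\I t}$ and $\widehat{x}(\xi)=\int x(t)\,e(-\xi t)\,dt$. Products, moduli and conjugates of sequences are taken entrywise. A norm without subscript is an $L^2$-norm, an $\ell^2$-norm or the corresponding operator norm. The notation $x\sim y$ means that $y=cx$ with $|c|=1$, and
\[
 d(x,y)=\min_{|c|=1}\|x-cy\| .
\]
A subset of a Banach space is \emph{residual} if it contains a countable intersection of open dense sets.

\paragraph{Signal spaces}
Let $N>0$ be a real number and $I=[0,N]$. As in \cite{PYB}, $\Y^p$ with $1\leq p\leq\infty$ is the space of distributions $x$ supported in $I$ with $\widehat{x}\in L^p(\RN)$. These spaces increase with $p$, and $\Y^2=L^2(I)$. We put $\Y^{<2}=\bigcup_{p<2}\Y^p$. By H\"older's inequality, $\Y^{<2}$ contains the Sobolev space $H^s(I)$ for every $s>0$. Standard facts about entire functions of exponential type are taken from \cite{Levin}.

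\paragraph{Two known results}
The first one is the finite dimensional lower bound.

\begin{theorem}[\cite{HMW}]
\label{thm:HMW}
If the magnitudes of $n$ linear functionals determine every vector of $\CN^D$, $D\geq2$, up to a unimodular constant, then $n\geq 4D-3-2\log_2D$.
\end{theorem}

The statement in \cite{HMW} concerns positive operator valued measures. It applies here because the functionals span the dual space, and so form a Parseval frame after a linear change of variables.

The second one is the two-line argument of \cite{MW,Wellershoff}. We include its proof in the form needed here.

\begin{lemma}
\label{lem:lines}
If $x,y\in\Y^\infty$ and $|\widehat{x}|=|\widehat{y}|$ on $\RN\cup(\RN+\I)$, then $x\sim y$.
\end{lemma}

\begin{proof}
We may assume $x,y\neq0$. Reflection in the two lines shows that $Q=\widehat{x}/\widehat{y}$ has period $2\I$. A zero or pole of $Q$ would therefore give a vertical arithmetic progression of zeros of $\widehat{x}$ or $\widehat{y}$. This violates the Blaschke condition in the lower half plane, where both functions are bounded. By Hadamard's theorem, $Q(z)=\E^{az+b}$. Since $|Q|=1$ on both lines, $a=0$ and $|\E^b|=1$.
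\end{proof}

\section{Measurement Methodology}
\label{sec:meas}

A \emph{system} is a family $\bm=(m_1,\dots,m_M)\in C(I)^M$ of continuous masks, and $C(I)^M$ carries the supremum norm. The measured data are the magnitudes of
\[
 (A_{\bm}x)_j(n)=\widehat{m_jx}\,(n),\qquad j=1,\dots,M,\quad n\in\ZN .
\]
This is the setup of \cite{PYB} after a change of the time variable: a support of length $T$ and a sampling period $\beta$ in angular frequency correspond to $N=\beta T/(2\pi)$. The Nyquist rate is now $N$. Hence \emph{the total sampling rate is $M/N$ times the Nyquist rate}. We apply $A_\bm$ to functions and measures, and to general distributions only if the masks are smooth.

\begin{definition}
A linear operator $B$ \emph{recovers} a class of signals if $|Bx|=|By|$ implies $x\sim y$ for all $x,y$ in this class. A system $\bm$ recovers the class if $A_\bm$ does. It \emph{fails robustly} if there is a $\delta>0$ such that no bounded operator $B:L^2(I)\to\ell^2(\ZN;\CN^M)$ with $\|B-A_\bm\|<\delta$ recovers $L^2(I)$.
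\end{definition}

For a single mask $m$, Parseval's identity gives
\begin{equation}
\label{eq:bessel}
 \|A_mx\|\leq C_N\|m\|_\infty\|x\|,\qquad C_N=\lceil N\rceil^{1/2}.
\end{equation}
In particular, the systems which fail robustly form an open set. If $m$ is smooth, the inequalities of Young and Plancherel--P\'olya give
\begin{equation}
\label{eq:PP}
 \|A_mx\|_{\ell^p}\leq C(m,p)\,\|\widehat{x}\|_{L^p},\qquad x\in\Y^p .
\end{equation}

\begin{remark}
\label{rem:two}
There are two elementary obstructions on $L^2(I)$. First, a single mask never recovers this space, since on an interval where $m\neq0$ one may replace $mx$ by its conjugate reflection. Second, every system with $M<2N$ fails. Indeed, the even samples vanish if $M$ linear equations hold for the values of $x$ on almost every coset $\theta+\frac12\ZN$. Such a coset has on average $2N$ points in $I$, so the even samples have an infinite dimensional kernel. The same holds for the odd samples. If $u$ and $v$ are linearly independent elements of these two kernels, then $u+v$ and $u-v$ have the same data.
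\end{remark}

\section{Signal Recovery with a Single Mask}
\label{sec:single}

In this section $M=1$, and $N$ is arbitrarily large. The mask will be a sum of random phase patterns with decreasing amplitudes and increasingly fine pixels. Each pattern scatters the signal into its own frequency band, where the samples behave like Gaussian measurements. Infinitely many small perturbations which are read off one at a time also appear in the recent solution of Wright's conjecture \cite{LOPT}, for unitary operators and unsampled data.

For $P\in\mathbb{N}$ and a sequence $c$, put
\[
 \|c\|_{(P)}=P^{-1/2}\sum_{n=P}^{2P-1}|c(n)|\ \leq\ \Big(\sum_{n=P}^{2P-1}|c(n)|^2\Big)^{1/2}.
\]

\begin{lemma}
\label{lem:pattern}
There is an absolute constant $c_0>0$ with the following property. Let $\K\subset L^2(I)$ be compact and $\eta>0$. For every sufficiently large $P$ there is a smooth $w$ with $\|w\|_\infty\leq1$ such that, for all $x,y\in\K$,
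\[
 \big\|\,|A_wx|-|A_wy|\,\big\|_{(P)}\geq c_0\,d(x,y)-\eta
 \qquad\text{and}\qquad
 \Big|\int wx\Big|\leq\eta .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:bessel}, all terms are Lipschitz in $x$ and $y$, uniformly in $w$ and $P$. So it suffices to treat finitely many continuous functions with compact support in $(0,N)$. For a random $w$, we show that both inequalities hold for a fixed pair with probability tending to one.

Fix a smooth $\varphi\neq0$ with $0\leq\varphi\leq1$ and support in $(0,1/16)$. Then $b=\min_{[1,2]}|\widehat{\varphi}|>0$. Let $\zeta_k$ be independent and uniform on the unit circle, and set $w(t)=\sum_k\zeta_k\varphi(Pt-k)$. Let $x_P$ be the step function with value $x(k/P)$ on $[k/P,(k+1)/P)$. Then $\|x-x_P\|\to0$, and
\[
 (A_wx_P)(n)=P^{-1/2}\,\widehat{\varphi}(n/P)\,S_n(x),\qquad
 S_n(x)=P^{-1/2}\sum_k\zeta_k\,x(k/P)\,e(-nk/P).
\]
Taking $n=0$ shows that $\int wx\to0$ in probability. Moreover,
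\[
 \big\|\,|A_wx_P|-|A_wy_P|\,\big\|_{(P)}\geq bF,\qquad
 F=\frac1P\sum_{n=P}^{2P-1}\big|\,|S_n(x)|-|S_n(y)|\,\big| .
\]
By Parseval's identity on $\ZN/P\ZN$, the function $F$ of $(\zeta_k)$ has Euclidean Lipschitz constant $O(P^{-1/2})$. The Poincar\'e inequality on a product of circles gives $\operatorname{Var}F=O(1/P)$. The law of $(S_n(x),S_n(y))$ does not depend on $n$. By the central limit theorem, it converges to the law of a circular Gaussian vector $(g_x,g_y)$ whose covariance is the Gram matrix of $x$ and $y$. Second moments are bounded, so $F\to\mathbb{E}\,\big||g_x|-|g_y|\big|$ in probability.

It remains to bound this expectation from below, which is a standard Gaussian estimate (cf.\ \cite{CSV}). Rotate $y$ so that $\langle x,y\rangle\geq0$, and put $u=x+y$ and $v=x-y$. Then $\langle u,v\rangle$ is real and $\|u\|\geq\|v\|=d(x,y)=:d$. We may assume $d>0$. Write $g_u=g_x+g_y$ and
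\[
 g_v=g_x-g_y=\rho\,g_u+\sigma\gamma\,\frac{g_u}{|g_u|},
 \qquad \rho^2\|u\|^2+\sigma^2=d^2,
\]
where $\rho\in\RN$, $\sigma\geq0$, and $\gamma$ is a standard complex Gaussian independent of $g_u$. Then
\[
 \big||g_x|-|g_y|\big|\geq\frac{|\re(g_u\overline{g_v})|}{|g_u|+|g_v|}
 =\frac{|g_u|\,\big|\rho|g_u|+\sigma\re\gamma\big|}{|g_u|+|g_v|}.
\]
Consider the event that $\|u\|\leq|g_u|\leq2\|u\|$, $|\gamma|\leq1$, $|\re\gamma|\geq\frac12$ and $\rho\re\gamma\geq0$. Its probability is at least an absolute positive constant. On this event the numerator is at least $|g_u|d/2$ and $|g_v|\leq3d\leq3|g_u|$. So the quotient is at least $d/8$.
\end{proof}

\begin{theorem}
\label{thm:single}
Let $N>0$ be arbitrary.
\begin{enumerate}
\item[(i)] The masks which recover $\Y^{<2}$ form a residual subset of $C(I)$.
\item[(ii)] Let $\K\subset L^2(I)$ be compact, and let $\omega:(0,\infty)\to[1,\infty)$ be non-increasing with $\omega(\delta)\to\infty$ as $\delta\to0$. Every ball in $C(I)$ contains a mask $m$ which recovers $\Y^{<2}$ and for which there is a constant $C$ such that, for all $x,y\in\K$ and $\delta>0$,
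\[
 \big\|\,|A_mx|-|A_my|\,\big\|\leq\delta\quad\Longrightarrow\quad d(x,y)\leq C\,\delta\,\omega(\delta).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose compact sets $\K\subset\K_1\subset\K_2\subset\dots$ whose union is dense in $L^2(I)$, and write $r_j(x)=\dist(x,\K_j)$. Put $p_j=2-1/j$ and
\[
 \B_j=\{x\in\Y^{p_j}:\|\widehat{x}\|_{L^{p_j}}\leq j\}.
\]
Each $\B_j$ is bounded in $L^2(I)$. Every $x\in\Y^{<2}$ lies in $\B_j$ for all large $j$, because $\widehat{x}$ is bounded. Choose $\eta_j$ strictly decreasing to $0$ with $\omega(\eta_j)\geq2^{j+1}$.

We begin with (ii). Let $m_0$ be smooth, $\epsilon>0$ and $\epsilon_j=2^{-j}\epsilon$. Inductively, we choose $P_j$ and a smooth $w_j$ with $\|w_j\|_\infty\leq1$, and set $m_j=m_{j-1}+\epsilon_jw_j$, such that
\begin{align}
 \|A_{m_{j-1}}x\|_{(P_j)}&\leq\epsilon_j\eta_j &&\text{for }x\in\K_j\cup\B_j, \label{eq:old}\\
 \big\|\,|A_{w_j}x|-|A_{w_j}y|\,\big\|_{(P_j)}&\geq c_0\,d(x,y)-\eta_j &&\text{for }x,y\in\K_j, \label{eq:now}\\
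 \|A_{w_j}x\|_{(P_i)}&\leq\eta_i &&\text{for }x\in\K_j,\ i<j. \label{eq:new}
\end{align}
Inequality \eqref{eq:old} holds for all large $P_j$. On $\K_j$ this follows from compactness. On $\B_j$, H\"older's inequality and \eqref{eq:PP} bound the left side by a constant times $P_j^{1/2-1/p_j}$. This is the only place where $p<2$ is used. Inequalities \eqref{eq:now} and \eqref{eq:new} follow from Lemma~\ref{lem:pattern}, applied with a small $\eta$ to the union of $\K_j$ and its finitely many modulations by $e(-nt)$ with $P_i\leq n<2P_i$, $i<j$.

Let $m=\lim m_j$, so that $\|m-m_0\|_\infty\leq\epsilon$. We split
\[
 A_m=A_{m_{j-1}}+\epsilon_jA_{w_j}+\sum_{i>j}\epsilon_iA_{w_i},
 \qquad \sum_{i>j}\epsilon_i=\epsilon_j .
\]
By \eqref{eq:bessel}, inequalities \eqref{eq:now} and \eqref{eq:new} extend to all signals with an additional error proportional to the distance from $\K_j$. Therefore, for $x,y\in\K_j\cup\B_j$,
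\begin{equation}
\label{eq:band}
 c_0\,d(x,y)\leq\epsilon_j^{-1}\big\|\,|A_mx|-|A_my|\,\big\|_{(P_j)}+5\eta_j+C'\big(r_j(x)+r_j(y)\big),
\end{equation}
where $C'$ depends only on $N$. If $x,y\in\Y^{<2}$ have the same data, then $j\to\infty$ gives $d(x,y)=0$. If $x,y\in\K$ have data within distance $\delta$, then $c_0\,d(x,y)\leq2^j\delta/\epsilon+5\eta_j$ for every $j$. Take the smallest $j$ with $\eta_j<\delta$. Either $j=1$, or $2^j\leq\omega(\eta_{j-1})\leq\omega(\delta)$. In both cases $d(x,y)\leq C\delta\,\omega(\delta)$.

For (i), let $\mathcal{O}_j$ be the interior of the set of masks for which any two signals in $\B_j$ with equal data satisfy
\[
 c_0\,d(x,y)\leq5\eta_j+C'\big(r_j(x)+r_j(y)\big).
\]
Perform step $j$ of the construction, omitting \eqref{eq:new}, with an arbitrary smooth $m_{j-1}$ and an arbitrarily small $\epsilon_j$. Then $m_j$ satisfies \eqref{eq:band} with $3\eta_j$ in place of $5\eta_j$. Since $\B_j$ is bounded, all masks close enough to $m_j$ satisfy \eqref{eq:band} on $\B_j$. So $\mathcal{O}_j$ is dense, and every mask in $\bigcap_j\mathcal{O}_j$ recovers $\Y^{<2}$.
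\end{proof}

\begin{remark}
If $\K$ is the unit ball of $H^s(I)$, $s>0$, then $\omega$ cannot be replaced by a constant, for any number of masks and any rate. By homogeneity and density, a Lipschitz estimate on $\K$ would extend to $L^2(I)$. The measurement vectors would then be a frame with stable phase retrieval, which is excluded by \cite{CCD}.
\end{remark}

\section{Signals of Finite Energy}
\label{sec:energy}

By Remark~\ref{rem:two}, Theorem~\ref{thm:single} does not extend to $p=2$. We now show that typical masks need four times the Nyquist rate on $L^2(I)$. We first find two configurations of point sources with equal data, and then deform them into signals of finite energy. The number four enters through the count of equations and unknowns in the linearized problem.

\subsection{From point sources to finite energy}

\begin{condA}
A system $\bm$ of Lipschitz masks satisfies \emph{Condition~A} if there are two disjoint, non-empty, finite subsets of $(0,N)$ such that the sums $x_0$ and $y_0$ of unit point masses on these sets have the following properties. The bounded sequences $X=A_\bm x_0$ and $Y=A_\bm y_0$ satisfy $|X|=|Y|$, and for $B=A_\bm$ the real-linear map
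\[
 T_B(f,g)=\re\big(\overline{X}\,Bf-\overline{Y}\,Bg\big)
\]
maps $L^2(I)\times L^2(I)$ onto $\ell^2(\ZN;\RN^M)$.
\end{condA}

\begin{lemma}
\label{lem:fixed}
A system which satisfies Condition~A fails robustly.
\end{lemma}

\begin{proof}
All constants depend only on $N$, $\bm$, $x_0$ and $y_0$. Let $0<\kappa<1$ be small and $\|B-A_\bm\|\leq\kappa$. Then $T_B$ has a real-linear right inverse $R$ whose norm is bounded by a constant.

We multiply $X$ and $Y$ by a slowly varying envelope. Put $a_0(n)=\sqrt{\kappa}\,\E^{-\kappa|n|}$, so that $1\leq\|a_0\|^2\leq2$. Let $\mathcal{A}$ be the set of real sequences with
\[
 a\geq a_0,\qquad a(n\pm1)\leq\E^{\kappa}a(n),\qquad\|a\|\leq2 .
\]
Fix a smooth $\varphi$ with $\varphi(0)=1$, supported in $(-\frac12,\frac12)$ and so close to $0$ that its translates to the source points have disjoint supports in $I$. Put $\check{a}(\tau)=\sum_na(n)e(n\tau)$ and
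\[
 x_a=x_0*(\varphi\check{a}),\qquad y_a=y_0*(\varphi\check{a}).
\]
The entry $(j,n)$ of $A_\bm x_a-aX$ is the sum, over the source points $t$ of $x_0$, of
\[
 e(-nt)\int_{-1/2}^{1/2}\big[m_j(t+\tau)\varphi(\tau)-m_j(t)\big]\,\check{a}(\tau)\,e(-n\tau)\,d\tau .
\]
The bracket is $O(|1-e(\tau)|)$, and $\|(1-e)\check{a}\|=\|a-a(\cdot-1)\|\leq4\kappa$ for $a\in\mathcal{A}$. The same reasoning applies to $y_a$ and to $(1-\varphi)\check{a}$. Hence
\begin{equation}
\label{eq:envelope}
 \|Bx_a-aX\|+\|By_a-aY\|\leq C\kappa,\qquad\|x_a\|\geq1-C\kappa .
\end{equation}

For $a\in\mathcal{A}$ and $h\in\ell^2(\ZN;\RN^M)$, put $(f,g)=Rh$ and
\begin{gather*}
 x=x_a+f,\qquad y=y_a+g,\qquad U=Bx-aX,\qquad V=By-aY,\\
 Ea=\re\big(\overline{X}(Bx_a-aX)-\overline{Y}(By_a-aY)\big).
\end{gather*}
Since $|X|=|Y|$ and $T_B(f,g)=h$, we have
\begin{equation}
\label{eq:expand}
 |Bx|^2-|By|^2=2a\,(h+Ea)+|U|^2-|V|^2 .
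\end{equation}
Define $w\geq0$ by $w(n)^2=\sum_j(|U_j(n)|^2+|V_j(n)|^2)$. By \eqref{eq:envelope}, there is a constant $C_1$ with $\|Ea\|\leq C_1\kappa$ and $\|w\|\leq C_1(\kappa+\|h\|)$.

The envelope has to dominate the error $w$, so we treat it as an unknown as well. Define $(a,h)\mapsto(a',h')$ by
\[
 a'(n)=\Big(a_0(n)^2+C_1^2\sum_k\E^{-2\kappa|n-k|}w(k)^2\Big)^{1/2},\qquad
 h'=-Ea-\frac{|U|^2-|V|^2}{2a'}
\]
on the set $\mathcal{D}=\mathcal{A}\times\{h:\|h\|\leq(2C_1+1)\kappa\}$. Since $a'\geq C_1w$,
\[
 \|h'\|\leq C_1\kappa+\frac{\|w\|}{2C_1}\leq(2C_1+1)\kappa .
\]
Moreover $\|a'\|^2\leq2+2C_1^2\|w\|^2/\kappa=2+O(\kappa)$, and $a'$ satisfies the two pointwise conditions defining $\mathcal{A}$. So $\mathcal{D}$ is mapped into itself for small $\kappa$.

The set $\mathcal{D}$ is convex and weakly compact, and its weak topology is that of coordinatewise convergence. The sequences $U$, $V$ and $Ea$ are bounded real-linear functions of $(a,h)$. By dominated convergence and $a'\geq a_0>0$, each coordinate of $(a',h')$ is weakly continuous on $\mathcal{D}$. The Schauder--Tychonoff theorem provides a fixed point. There, \eqref{eq:expand} gives $|Bx|=|By|$. Finally, $x_a$ and $y_a$ have disjoint supports, so $d(x,y)\geq\|x_a\|-\|f\|-\|g\|\geq1-O(\kappa)>0$.
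\end{proof}

\subsection{Choice of the masks}

\begin{theorem}
\label{thm:below}
If $2\leq M<4N$, then the systems which fail robustly form an open and dense subset of $C(I)^M$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:fixed}, it suffices to show that Condition~A holds on a dense set.

\emph{Step 1: the point sources.}
Because $M<4N$, we can choose $\ell\geq2$ such that $L=4\ell$ and $n_0=M(\ell+2)$ satisfy $(n_0+1)/L<N$. Put $t_k=k/L$ for $1\leq k\leq n_0$. Let $S=\{s_1,\dots,s_M\}$ and $K_1,\dots,K_M$ be the sets of Lemma~\ref{lem:windows} in the appendix. For $0<\eta<1/(2L)$, let $x_0$ and $y_0$ have their masses at the points $t_s$ and $t_s+\eta$, $s\in S$, respectively. Call a system \emph{admissible} if it is smooth and
\[
 m_j(t_s+\eta)=m_j(t_s)=:r_j(s)\qquad\text{for all }j\text{ and all }s\in S .
\]
A given continuous system is as close to an admissible one as we wish, provided that $\eta$ is chosen small enough. We fix such an $\eta$. For admissible systems,
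\[
 X_j(n)=\sum_{s\in S}r_j(s)\,e(-ns/L),\qquad Y_j(n)=e(-n\eta)\,X_j(n),
\]
so that $|X|=|Y|$. It remains to make $T=T_{A_\bm}$ surjective by an arbitrarily small admissible perturbation.

\emph{Step 2: reduction to a matrix.}
The adjoint of $T$ is $T^*c=(A_\bm^*(cX),-A_\bm^*(cY))$, where $(A_\bm^*g)(t)=\sum_{j,n}\overline{m_j(t)}\,g_j(n)\,e(nt)$. Let $c$ be real and finitely supported. For $\nu\in\ZN/L\ZN$ and $\xi\in J=[-\frac1{2L},\frac1{2L}]$, put
\[
 \Gamma_{j,\nu}(\xi)=\sum_{n\equiv\nu}c_j(n)\,e(n\xi).
\]
Then $L\int_J\|\Gamma(\xi)\|^2d\xi=\|c\|^2$ and $\Gamma(-\xi)=\overline{\Gamma(\xi)}$. Introduce the $4n_0\times ML$ matrix $G(\xi)$ with columns $(j,\nu)$ and rows $(k,\sigma,\pm)$, $\sigma\in\{0,\eta\}$. Its entries in the rows with sign $+$ and $-$ are, respectively,
\begin{equation}
\label{eq:G}
 q_j^\sigma(k)\sum_{s\in S}r_j(s)\,e\Big(\frac{\nu(k-s)}{L}\Big),\qquad
 p_j^\sigma(k)\sum_{s\in S}\widetilde{r}_j(s)\,e\Big(-\frac{\nu(k-s)}{L}\Big),
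\end{equation}
where
\[
 q_j^\sigma(k)=\overline{m_j(t_k+\sigma+\xi)},\qquad p_j^\sigma(k)=m_j(t_k+\sigma-\xi),\qquad\widetilde{r}=\overline{r}.
\]
All these points lie in $(0,N)$. The entries of $G(\xi)\Gamma(\xi)$ with $\sigma=0$ are the value of $A_\bm^*(cX)$ at $t_k+\xi$ and the conjugate of its value at $t_k-\xi$. Those with $\sigma=\eta$ are the corresponding values of $A_\bm^*(cY)$ at $t_k+\eta\pm\xi$. Thus
\[
 \int_J\|G(\xi)\Gamma(\xi)\|^2d\xi\leq2\,\|T^*c\|^2 .
\]
If $G(\xi)$ is injective for every $\xi\in J$, then by continuity $T^*$ is bounded below, and $T$ is onto.

\emph{Step 3: a non-zero minor.}
Regard $p,q,r,\widetilde{r}$ in \eqref{eq:G} as independent complex variables. We give values for which the rank is $ML$. They are modelled on off-axis holography, with $s_j$ as the reference point of the $j$th mask. Put
\[
 r_j(s_i)=\widetilde{r}_j(s_i)=p_j^\sigma(s_i)=q_j^\sigma(s_i)=\delta_{ij}.
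\]
Each $k\notin S$ lies in at most two of the sets $K_j$. Assign different values of $\sigma$ to these indices $j$. Put $p_j^\sigma(k)=q_j^\sigma(k)=1$ if $(k,\sigma)$ is assigned to $j$, and $0$ otherwise. Every non-zero row is now supported on the columns of one index $j$. The rows belonging to $j$ are the characters $\nu\mapsto e(\pm\nu(k-s_j)/L)$ with $k\in K_j\cup\{s_j\}$. By Lemma~\ref{lem:windows}, these are all characters of $\ZN/L\ZN$. So some $ML\times ML$ minor $\Delta(p,q,r,\widetilde{r})$ is non-zero at these values. Write $\Delta_\bm(\xi)$ for the corresponding minor of $G(\xi)$.

Fix $\xi\in J$. Then $\Delta_\bm(\xi)$ is a polynomial in finitely many mask values and their conjugates. We claim that it does not vanish for all admissible values. Otherwise it would also vanish when the conjugates are replaced by independent variables. The unconjugated values enter through $p$ and $r$. The points $t_k+\sigma-\xi$ are distinct, and such a point can equal $t_s$ or $t_s+\eta$ only if $k=s$. In that case the example has $p_j^\sigma(s)=r_j(s)$. The same applies to $q$ and $\widetilde{r}$. Hence the example is a permitted choice of the independent variables, which proves the claim.

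\emph{Step 4: all $\xi$ at once.}
Let $\Xi\subset J$ consist of the endpoints of $J$ and of those $\xi$ for which two of the $4n_0$ points $t_k+\sigma\pm\xi$ coincide or one of them is a source point. This set is finite and contains $0$. By Step~3, an arbitrarily small admissible perturbation achieves $\Delta_\bm(\xi)\neq0$ for all $\xi\in\Xi$. From now on $r$ is fixed. The holomorphic polynomial $(p,q)\mapsto\Delta(p,q,r,\overline{r})$ is not zero, so its zero set $Z$ is a finite union of submanifolds of real codimension at least two.

Let $\mathcal{P}$ be the space of $M$-tuples of polynomials of degree less than $4n_0+2M$ which vanish at the $2M$ source points. Send $(\pi,\xi)\in\mathcal{P}\times(J\setminus\Xi)$ to the values $(p,q)$ of the admissible system $\bm+\pi$. By Lagrange interpolation, this smooth map is a submersion. The preimage of $Z$ therefore has dimension at most $\dim_\RN\mathcal{P}-1$, and its projection to $\mathcal{P}$ is a null set. For small $\pi$ outside this null set, $\Delta_{\bm+\pi}(\xi)\neq0$ on all of $J$. By Step~2, $\bm+\pi$ satisfies Condition~A.
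\end{proof}

Finite sums of exponentials, which are the masks used in \cite{PYB}, are dense in $C(I)$. So those which fail robustly are dense among them in the supremum norm. Theorems~\ref{thm:single} and~\ref{thm:below}, together with Remark~\ref{rem:two} for $M=1$, give the following sharp transition.

\begin{corollary}
\label{cor:transition}
Let $M<4N$. Every system in a residual subset of $C(I)^M$ recovers $\Y^p$ for all $p<2$, and fails on a pair of finite energy signals in $\Y^p$ for all $p\geq2$.
\end{corollary}

\subsection{Rates above four}

The constant in Theorem~\ref{thm:below} cannot be increased. The proof combines Szeg\H{o}'s theorem with the dimension count of \cite{BCE}.

\begin{theorem}
\label{thm:above}
If $M>4N$, then no system fails robustly.
\end{theorem}

\begin{proof}
Fix $\bm$, $\epsilon>0$ and $N<N'<M/4$. The operator $A_\bm A_\bm^*$ is a block Laurent operator. The rank of its bounded Hermitian symbol at $\theta\in[0,1)$ is at most the number of points of $\theta+\ZN$ in $I$, and this number has mean $N$. By the block Szeg\H{o} theorem \cite{Tilli}, the eigenvalues of its finite sections are asymptotically distributed like those of the symbol. Hence, for every $\delta>0$ and every sufficiently long interval $F\subset\ZN$, the rows of $A_\bm$ with $n\in F$ form an operator with at most $N'|F|$ singular values above $\delta$.

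Choose disjoint intervals $F_1,F_2,\dots$ with $4N'|F_i|+4i<M|F_i|$, so long that the rows in $F_i$ are within $2^{-i}\epsilon$ of an operator $A_i$ of rank at most $N'|F_i|$. Let $\Pi_ix\in\CN^i$ consist of the first $i$ coefficients of $x$ in a fixed orthonormal basis. Call a complex $M|F_i|\times i$ matrix $W$ bad if
\[
 |z+Wv|=|z'+Wv'|
\]
for some $z,z'$ in the range of $A_i$ and some $v\not\sim v'$ in $\CN^i$. For fixed $(z,z',v,v')$, each row of $W$ must satisfy a real quadratic equation, which is non-trivial since $vv^*\neq v'v'^*$. So the bad matrices form a semialgebraic set of dimension at most
\[
 4N'|F_i|+4i+(2i-1)M|F_i|<2iM|F_i| .
\]
Pick $W_i$ outside this set with $\|W_i\|\leq2^{-i}\epsilon$. Let $B$ arise from $A_\bm$ by replacing the rows in $F_i$ with $A_i+W_i\Pi_i$, for every $i$. Then $\|B-A_\bm\|\leq2\epsilon$. If $|Bx|=|By|$, then $\Pi_ix\sim\Pi_iy$ for all $i$, and so $x\sim y$.
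\end{proof}

\section{Signals with Bounded Spectrum}
\label{sec:infty}

The space $\Y^\infty$ contains point sources, and on it the lower bound holds for all masks. The second part of the next theorem is the known sufficiency statement, included to show that the bound is sharp.

\begin{theorem}
\label{thm:infty}
\begin{enumerate}
\item[(i)] If $M<4N$, then every system in $C(I)^M$ gives equal data for two finite linear combinations $x\not\sim y$ of point masses in $(0,N)$.
\item[(ii)] The four masks $1$, $e(-t/2)$, $\E^{2\pi t}$, $\E^{2\pi t}e(-t/2)$ recover $\Y^\infty$ if $N<1$. They recover $\Y^p$ for every $p<\infty$ if $N=1$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) Consider combinations of point masses at $k/L$ for $1\leq k\leq D=\lceil NL\rceil-1$. Their data are $L$-periodic in $n$, so they are the magnitudes of $ML$ linear functionals on $\CN^D$. For large $L$ we have $ML<4D-3-2\log_2D$, and Theorem~\ref{thm:HMW} applies.

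(ii) The data are the values of $|\widehat{x}|$ on $\frac12\ZN$ and on $\frac12\ZN+\I$. Suppose that $x$ and $y$ have equal data. On either line, $|\widehat{x}|^2-|\widehat{y}|^2$ is bounded and extends to an entire function of exponential type at most $2\pi N$. A function of type at most $2\pi$ which is bounded on $\RN$ and vanishes on $\frac12\ZN$ is a multiple of $\sin2\pi z$. This multiple is zero if $N<1$. It is also zero if $p<\infty$, since then the difference tends to zero at infinity. Lemma~\ref{lem:lines} completes the proof.
\end{proof}

\begin{remark}
Part (i) also limits the stability of every system on finite energy signals. Convolve $x$ and $y$ with a non-negative bump of mass one and width $\epsilon$. By uniform continuity of the masks, the two sets of data become uniformly close as $\epsilon\to0$. The spectra stay uniformly bounded and converge locally uniformly to $\widehat{x}$ and $\widehat{y}$. So below four times the Nyquist rate, a bound on $\|\widehat{x}\|_\infty$ does not give even local stability against uniformly small noise.
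\end{remark}

Our last result shows that Theorem~\ref{thm:infty}(i) depends on the samples being exactly equidistant. It transfers to magnitudes a phenomenon discovered by Landau \cite{Landau}: a perturbed lattice can determine functions of very large bandwidth if their spectrum has periodic gaps. The argument with exponentially small perturbations follows Olevskii and Ulanovskii (see \cite{Ulanovskii,OU}).

\begin{theorem}
\label{thm:jitter}
There are $42$ smooth masks on $\RN$ with the following property. Let $N>0$ be arbitrary, and let $\lambda_n=n+\epsilon_n$ with real numbers $0<|\epsilon_n|\leq\E^{-|n|}$. Then the samples $|\widehat{m_jx}(\lambda_n)|$ determine every $x\in\Y^\infty$ up to a unimodular constant.
\end{theorem}

\begin{proof}
Cover $\RN/\ZN$ by seven open arcs $U_1,\dots,U_7$ of equal length less than $1/6$, and regard them as periodic subsets of $\RN$. Let $\chi_k\geq0$ be smooth, $1$-periodic and positive exactly on $U_k$. The masks are $\chi_k+\chi_l$ and $(\chi_k+\chi_l)\E^{2\pi t}$ for $k<l$.

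Let $x,y\in\Y^\infty$ have equal data, let $m$ be one of the masks, and put $H=|\widehat{mx}|^2-|\widehat{my}|^2$. This function is bounded. It is the Fourier transform of a distribution supported in $\Sigma-\Sigma$, where $\Sigma=I\cap\operatorname{supp}m$. Modulo $1$, this set lies in three closed arcs of length less than $1/3$, so it misses an open arc.

We show by induction that all derivatives of $H$ vanish on $\ZN$. Suppose this holds for all orders below $r\geq0$. Since $H(\lambda_n)=0$ and $H^{(r+1)}$ is bounded, Taylor's formula gives $|H^{(r)}(n)|\leq C_r\E^{-|n|}$. Hence $\sum_nH^{(r)}(n)e(nt)$ is real analytic. By Poisson summation it vanishes on the open arc, and therefore everywhere. This completes the induction, and $H=0$ because $H$ is entire.

Lemma~\ref{lem:lines} now gives $y=c_{kl}\,x$ on $U_k\cup U_l$ with $|c_{kl}|=1$, for all $k\neq l$. If $x=0$, then $y=0$. Otherwise fix $k$ such that $x$ does not vanish on $U_k$. Then $c_{kl}$ does not depend on $l$, and $x\sim y$.
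\end{proof}

\begin{remark}
The rate in Theorem~\ref{thm:jitter} is $42/N$ times the Nyquist rate. As $\sup_n|\epsilon_n|\to0$, the displaced sampling operator converges in norm to $A_\bm$. So these masks do not fail robustly for any $N$, and ``open and dense'' cannot be replaced by ``all'' in Theorem~\ref{thm:below}.
\end{remark}

\section{Discussion and Outlook}
\label{sec:disc}

Let $R(p)$ be the infimum of the rates $M/N$ at which some system with uniform sampling recovers $\Y^p$. We have obtained
\[
 R(p)=0\quad(1\leq p<2),\qquad 2\leq R(p)\leq4\quad(2\leq p<\infty),\qquad R(\infty)=4 .
\]
In the middle range, the successful systems with rate below four are nowhere dense, if there are any. We have not decided whether they exist. Theorem~\ref{thm:jitter} shows that a proof of $R(2)=4$ would have to use the exact uniformity of the samples. It is also open whether typical masks recover $L^2(I)$ above four times the Nyquist rate, since the perturbation in Theorem~\ref{thm:above} does not come from masks.

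Theorem~\ref{thm:single} does not contradict the finite dimensional bound. A low rate still provides infinitely many samples. Those far outside the essential band of the signal are nearly empty for a smooth mask, and a mask with detail at all scales can fill them with information. For $p<2$, the signal's own contribution to most of these samples is negligible. For $p=2$ it need not be. The price of the low rate is therefore paid in the resolution of the mask and in the range of the detector. We have not optimized these quantities or given an efficient algorithm, and both questions are the natural next step towards applications.

\appendix
\section*{Appendix: An auxiliary lemma}
\renewcommand{\thesection}{A}
\setcounter{theorem}{0}

\begin{lemma}
\label{lem:windows}
Let $M\geq2$ and $\ell\geq2$. The set $\{1,\dots,M(\ell+2)\}$ contains distinct points $s_1,\dots,s_M$ and subsets $K_1,\dots,K_M$ avoiding these points with the following properties. No integer belongs to more than two of the sets $K_j$. For each $j$, every non-zero residue modulo $4\ell$ has the form $\pm(k-s_j)$ with $k\in K_j$.
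\end{lemma}

\begin{proof}
Every $M\geq2$ is a sum of twos and threes, and solutions can be translated and placed side by side. So it suffices to treat $M=2$ and $M=3$ on any set of $M(\ell+2)$ consecutive integers. We write $[a,b]$ for an interval of integers.

For $M=2$, take $s_1=0$, $s_2=2\ell+1$ and $K_1=K_2=[1,2\ell]$. For $M=3$, work in $[0,3\ell+5]$ and take
\begin{align*}
 s_1&=0, & K_1&=[1,2\ell],\\
 s_2&=3\ell+1, & K_2&=[2,\ell+1]\cup[2\ell+1,3\ell],\\
 s_3&=3\ell+3, & K_3&=\big([\ell+3,3\ell+2]\setminus\{3\ell+1\}\big)\cup\{3\ell+5\}.
\end{align*}
Here $s_2-K_2=[1,\ell]\cup[2\ell,3\ell-1]$, and the second interval is congruent to $-[\ell+1,2\ell]$ modulo $4\ell$. The set $s_3-K_3$ is $[1,2\ell]$ with $2$ replaced by $-2$. Finally, $K_1\cap K_2=[2,\ell+1]$ does not meet $K_3$, and none of the three sets contains $s_1$, $s_2$ or $s_3$.
\end{proof}

\end{document}
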